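\documentclass[prd,aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Supersymmetric Electroweak Baryogenesis\\ Via Flavored Slepton Sources at Constant $\tan\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that sleptons can drive electroweak baryogenesis without a light pseudoscalar Higgs boson, without large $\tan\beta$, and without an observable electron electric dipole moment (EDM). When two generations mix, a CP-violating source appears at fourth order in the Higgs field even if $\tan\beta$ is constant across the bubble wall. We derive this source in closed form for a slow, collisionless wall, with arbitrary flavor mixing and no gradient expansion, and we solve the associated diffusion equations analytically. For quasi-degenerate smuons near 600 GeV that mix with the staus, and assuming a strongly first-order transition, we find $Y_B\simeq 3\times10^{-10}$ at leading order, about three times the observed value. The Barr--Zee graphs that constrain stop, sbottom and stau sources vanish identically, and we estimate $|d_e|\lesssim10^{-32}\,e$~cm from the remaining graphs. The same parameters give ${\rm BR}(\tau\to\mu\gamma)\simeq 3.5\times10^{-9}$.
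\end{abstract}

\maketitle

\section{Introduction}

The Standard Model does not explain why the universe contains more matter than antimatter. In electroweak baryogenesis (EWB) the excess is created at the bubble walls of a first-order electroweak phase transition (see Ref.~\cite{review} for a review). The new CP violation must then involve weak-scale particles, and it usually induces electric dipole moments (EDMs) within experimental reach.

Kozaczuk, Profumo, Ramsey-Musolf and Wainwright \cite{KPRW} asked whether this CP violation could reside in the sfermion sector of the minimal supersymmetric Standard Model (MSSM). They excluded stop and sbottom sources, found a viable region with quasi-degenerate staus, and expected null results from the next EDM searches to eliminate all resonant scalar sources in the MSSM. Three developments have since undermined the stau scenario:

(i) the electron EDM limit has improved by a factor of about 250, to $|d_e|<4.1\times10^{-30}\,e$~cm \cite{JILA};

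(ii) the values $m_A=200$ GeV and $\tan\beta=40$ used in Ref.~\cite{KPRW} are excluded by heavy Higgs searches \cite{ATLASH}, and the source is proportional to the variation $\Delta\beta\propto1/m_A^2$ across the wall;

(iii) the vev-insertion source on which the calculation rested has been found to be ambiguous \cite{Kainulainen} or to cancel \cite{Postma} (see also Refs.~\cite{Endo,Ning}).

The existing alternatives do not remove all three difficulties. The flavor-violating squark sources of Refs.~\cite{Worah,Delepine}, which extend Ref.~\cite{HuetNelson}, also vanish with $\Delta\beta$. Chargino sources can survive at $\Delta\beta=0$ \cite{CJK}, but they induce a two-loop electron EDM through the light Higgs boson. Flavored Boltzmann equations \cite{CLRT} avoid the vev-insertion source and were recently used to show that a scalar source can satisfy the present EDM limit \cite{LRY}. That model, however, requires two varying background fields beyond the Higgs doublets, and it remains constrained by Barr--Zee graphs.

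Here we consider CP violation in smuon--stau mixing, with a single real Higgs profile. Several ingredients are known. Rephasing invariants that combine left- and right-handed slepton mixing were studied in Ref.~\cite{ACFH}. The scattering approach to sources goes back to Refs.~\cite{NKC,HuetNelson}, and interference among fermion generations at a wall was used in Refs.~\cite{FS,HR}. The efficiency of lepton transport was emphasized in Refs.~\cite{JPT,dVPV}. What is new, to our knowledge, is the sfermion source at $\Delta\beta=0$, its closed form, and its near decoupling from EDMs.

The paper is organized as follows. Sec.~\ref{sec:bau} sets up the model and solves the transport equations. Sec.~\ref{sec:source} derives the source. Sec.~\ref{sec:smuon} applies it to quasi-degenerate smuons and examines collider, flavor and EDM constraints. We conclude in Sec.~\ref{sec:disc}.

Our main result is the source in Eq.~(\ref{eq:main}), which avoids all three difficulties and can yield the observed baryon-to-entropy ratio $Y_{\rm Obs}=8.7\times10^{-11}$. As in Ref.~\cite{KPRW}, we address only the origin of CP violation. A strongly first-order transition is assumed to arise from additional CP-conserving physics, since the MSSM alone does not provide one \cite{Curtin}.

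\section{The Baryon Asymmetry from Mixing Sleptons}\label{sec:bau}

We work in the wall frame, with the symmetric phase at $z<0$ and the plasma flowing toward positive $z$ at speed $v_w\ll1$. For large $m_A$ there is one Higgs background, $h_c\,w(z)$, normalized so that its vacuum value is $v=174$ GeV. We take
\begin{equation}
w(z)=\tfrac12\left[1+\tanh(z/L_w)\right]=\frac1{1+e^{-z/\ell}},\qquad \ell\equiv L_w/2 .
\end{equation}
The smuon and stau mass terms are
\begin{equation}\label{eq:lag}
-\mathcal L\supset\tilde l_L^\dagger m_L^2\tilde l_L+\tilde l_R^\dagger m_R^2\tilde l_R
+w(z)\left(\tilde l_L^\dagger X\tilde l_R+{\rm h.c.}\right),
\end{equation}
where $m^2_{L,R}$ include thermal masses. In the lepton mass basis $X={\rm diag}(X_\mu,X_\tau)$, with $X_l=m_l(A-\mu\tan\beta)h_c/v$. The common trilinear $A$, the parameters $\mu$ and $b$, and the gaugino masses are real, and electron flavor is conserved. We omit the tiny $m_l^2$ terms. We also omit the $D$-terms, which are flavor universal and first affect the source at order $h_c^6$.

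The only new phase is that of $\epsilon_L\epsilon_R$, where $\epsilon_L=(m_L^2)_{\mu\tau}$ and $\epsilon_R=(m_R^2)_{\tau\mu}$. We move it into $X_\tau\to X_\tau e^{i\delta}$ and diagonalize $m_{L,R}^2$ by real rotations with sines $s_{L,R}$ and cosines $c_{L,R}$. In terms of the eigenstates $L_{1,2}$ and $R_{1,2}$,
\begin{equation}\label{eq:X}
X=\begin{pmatrix}c_L&-s_L\\ s_L&c_L\end{pmatrix}
\begin{pmatrix}X_\mu&0\\0&X_\tau e^{i\delta}\end{pmatrix}
\begin{pmatrix}c_R&s_R\\-s_R&c_R\end{pmatrix}.
\end{equation}
Using $X_{11}X_{22}=X_{12}X_{21}+X_\mu X_\tau e^{i\delta}$, one finds the CP-odd invariant
\begin{equation}\label{eq:J}
\mathcal J\equiv\im(X_{11}^*X_{12}X_{22}^*X_{21})
=X_\mu X_\tau(X_\tau^2-X_\mu^2)\,s_Lc_Ls_Rc_R\sin\delta .
\end{equation}

We will be interested in nearly degenerate $L_1$ and $R_1$. The wall then creates $R_1$ number at a rate $S$ per unit area, together with the opposite amount of $L_1$ number. Bino interactions pass these charges to the leptons. For $i=L,R$, let $\tilde\xi_i$ and $\xi_i$ be the slepton and lepton chemical potentials. Let $\tilde\chi_i$ be the slepton susceptibility and $\chi_i$ the total for sleptons and leptons. For slepton mass $m\gg T$,
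\begin{equation}
\tilde\chi_R=\frac{\tilde\chi_L}{2}=\frac{\tilde kT^2}{6},\qquad
\chi_R=\frac{\chi_L}2=\frac{(1+\tilde k)T^2}{6},\qquad
\tilde k=\frac{6m^2}{\pi^2T^2}K_2(m/T).
\end{equation}
We use the lepton diffusion equations of Ref.~\cite{KPRW} with two changes: we neglect the Higgs chemical potential, and we do not assume equilibrium between leptons and sleptons. With $\mathcal D_i=v_w\partial_z-D_i\partial_z^2$,
\begin{equation}\label{eq:diff}
\begin{aligned}
\tilde\chi_i\,\mathcal D_i\tilde\xi_i&=-C_i(\tilde\xi_i-\xi_i)\pm j,\\
(\chi_i-\tilde\chi_i)\,\mathcal D_i\xi_i&=C_i(\tilde\xi_i-\xi_i),\\
j&=-S\,\delta(z)-r(z)(\tilde\xi_L-\tilde\xi_R).
\end{aligned}
\end{equation}
The upper sign applies to $L$. We write $C_i=\Gamma_i\tilde\chi_i(1-\tilde\chi_i/\chi_i)$, where $\Gamma_i$ is the slepton--lepton equilibration rate. The chirality-changing coefficient $r(z)$ equals $r_s$ for $z<0$ and $r_b$ for $z>0$.

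These equations can be solved exactly. Let $\check f(\lambda)=\int dz\,e^{-\lambda z}f(z)$ with $\re\lambda$ small and positive, and let $d_i=v_w\lambda-D_i\lambda^2$. The first two lines of Eq.~(\ref{eq:diff}) give
\begin{equation}\label{eq:Z}
\check\xi_L=\frac{\Gamma_L\,\check\jmath}{\chi_Ld_L(d_L+\Gamma_L)},\qquad
\check{\tilde\xi}_L-\check{\tilde\xi}_R=Z\check\jmath,\qquad
Z=\sum_{i}\left[\frac1{\chi_id_i}+\frac{\tilde\chi_i^{-1}-\chi_i^{-1}}{d_i+\Gamma_i}\right].
\end{equation}
For generic parameters $Z$ has seven simple poles $\pi_k$: one at zero, two negative and four positive. Following the sign of $Z$ between them shows that $1+rZ$ has three negative and four positive zeros for any $r>0$. Let $\lambda_k$ denote the positive zeros for $r=r_s$ together with the negative zeros for $r=r_b$. Then
\begin{equation}\label{eq:j}
\check\jmath(\lambda)=-S\prod_{k=1}^7\frac{\lambda-\pi_k}{\lambda-\lambda_k}.
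\end{equation}
To verify this, note that the limit $\lambda\to\infty$ gives the delta function in $j$, and that the numerator cancels every pole of $Z$. The only modes left are $e^{\lambda_kz}$, with positive $\lambda_k$ at $z<0$ and negative $\lambda_k$ at $z>0$. Each satisfies the last line of Eq.~(\ref{eq:diff}) because $1+rZ(\lambda_k)=0$ on its side of the wall.

Weak sphalerons in the symmetric phase produce the baryon density \cite{CJK}
\begin{equation}\label{eq:nB}
n_B=-\frac{3\Gamma_{\rm CS}}{2v_wT}\int_{-\infty}^0dz\,\xi_Le^{\nu z}
=\frac{3\Gamma_{\rm CS}}{2v_wT}\,\mathcal N S,\qquad
\mathcal N\equiv\frac1S\sum_{\lambda_k>0}\frac{\operatorname{Res}_{\lambda_k}\check\xi_L}{\lambda_k+\nu},
\end{equation}
where $\nu=45\Gamma_{\rm CS}/(4v_wT^3)$. We use the lattice value $\Gamma_{\rm CS}=8\times10^{-7}\,T^4$ \cite{DRT} and $Y_B=45n_B/(2\pi^2g_*T^3)$ with $g_*=110$.

\section{Sfermion Sources at Constant $\tan\beta$}\label{sec:source}

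In this section the number of generations in Eq.~(\ref{eq:lag}) is arbitrary. We work to first order in $v_w$ and neglect collisions inside the wall until Sec.~\ref{sec:res}.

\subsection{Charge Production by the Wall}

A particle of energy $E$ and parallel momentum $k_\parallel$ obeys $-\psi''+M^2(z)\psi=\omega^2\psi$, where $\omega^2=E^2-k_\parallel^2$ and $M^2$ is the full mass matrix. Antiparticles obey the same equation with $M^{2*}$. A channel $\alpha$ consists of an asymptotic mass eigenstate and a signed momentum $p_\alpha$. We assign a charge $Q_\alpha$ to each symmetric-phase eigenstate, and the same charge to the broken-phase eigenstate continuously connected to it.

Let $P_{\beta\alpha}$ and $\bar P_{\beta\alpha}$ be the probabilities for $\alpha\to\beta$ for particles and antiparticles. Incoming channels have the Bose occupation $n(E-v_wp_\alpha)$. The charge produced per unit area and time is therefore \cite{NKC}
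\begin{equation}\label{eq:flux}
S_Q=\int d\Phi\sum_{\alpha\beta}(P-\bar P)_{\beta\alpha}(Q_\beta-Q_\alpha)\,(n-v_wp_\alpha n'),
\qquad d\Phi=\frac{d^2k_\parallel\,dE}{(2\pi)^3}.
\end{equation}
Complex conjugation of the mode equation, together with unitarity, gives $\bar P_{\beta\alpha}=P_{\bar\alpha\bar\beta}$, where a bar on a channel reverses its momentum. After relabeling the antiparticle term, the summand becomes
\[
P_{\beta\alpha}(Q_\beta-Q_\alpha)\left[2n+v_wn'(p_\beta-p_\alpha)\right].
\]
The $2n$ term drops out because every row and column of $P$ sums to one. The remainder depends on $E$ only through $n'$ at fixed $\omega$. Since $d\Phi=\omega\,d\omega\,dE/4\pi^2$ with $E>\omega$,
\begin{equation}\label{eq:master}
S_Q=-\frac{v_w}{4\pi^2}\int\omega\,d\omega\,n(\omega)\sum_{\alpha\beta}P_{\beta\alpha}\,(Q_\beta-Q_\alpha)(p_\beta-p_\alpha).
\end{equation}

By Eq.~(\ref{eq:flux}), $S_Q$ is odd under $X\to X^*$. It is also unchanged by constant rephasings. With one generation $X$ can be made real, so $S_Q=0$ to all orders; this is why the sources of Ref.~\cite{KPRW} need $\Delta\beta\ne0$. With more generations the first CP-odd invariants are quartic:
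\begin{equation}
J_{iacb}=\im(X_{ia}^*X_{ib}X_{cb}^*X_{ca}).
\end{equation}
Here $i,c$ label left-handed and $a,b$ right-handed eigenstates, and $J_{iacb}=0$ unless $i\neq c$ and $a\ne b$.

\subsection{The Fourth-Order Source}

Let $Q$ count right-handed sfermions. We assume distinct symmetric-phase masses $m_j$, set $k_j^2=\omega^2-m_j^2$, and expand in $X$ with an adiabatic cutoff at $z\to+\infty$. The propagators are $G_j^\pm(s)=(k_j^2-s^2\pm i0)^{-1}$, with principal value $G_j(s)$. Each vertex carries
\begin{equation}
\hat w(q)=\int dz\,e^{-iqz}w(z)=\pi\delta(q)-iu(q),\qquad u(q)=\frac{\pi\ell}{\sinh\pi\ell q},
\end{equation}
with a principal value at $q=0$.

Consider $(i,p)\to(a,p')$ with $q=p'-p\ne0$. Its probability is $|\mathcal T^+|^2/4k_ik_a$, and that of $(a,p')\to(i,p)$ is $|\mathcal T^-|^2/4k_ik_a$, where
\begin{align}
\mathcal T^\pm&=-iu(q)X_{ia}^*+\sum_{b,c}X_{ca}^*X_{cb}X_{ib}^*\,I^\pm_{cb}+\mathcal O(X^5),\\
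I^\pm_{cb}&=\int\frac{ds\,ds'}{(2\pi)^2}\,\hat w(p'-s')\,G_c^\pm(s')\,\hat w(s'-s)\,G_b^\pm(s)\,\hat w(s-p).
\end{align}
Both transitions enter Eq.~(\ref{eq:master}) with weight $q$. At fourth order, the part odd under $X\to X^*$ is
\begin{equation}\label{eq:odd}
\left(|\mathcal T^+|^2+|\mathcal T^-|^2\right)_{\rm odd}=2u(q)\sum_{b,c}J_{iacb}\,\re(I^+_{cb}+I^-_{cb}).
\end{equation}
The singular terms with $b=a$ or $c=i$ do not contribute. Shifts of the asymptotic momenta are even under $X\to X^*$ and also do not contribute at this order.

The combination $G_c^+G_b^++G_c^-G_b^-$ is real. It equals $2G_cG_b$ plus a term in which both propagators are on shell. The real part of $\hat w\hat w\hat w$ contains either three delta functions, which vanish for $q\neq0$, or one delta function and two factors of $u$. That delta function equates a left-handed momentum with a right-handed one, so it removes the doubly on-shell term. Its three possible positions give
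\begin{equation}\label{eq:ReI}
\re(I^+_{cb}+I^-_{cb})=-\frac1{2\pi}\,{\rm P}\!\!\int ds\,u(p'-s)u(s-p)
\left[G_b(p)G_c(s)+G_c(p')G_b(s)+G_c(s)G_b(s)\right].
\end{equation}
We now use $G_cG_b=(G_b-G_c)/(m_b^2-m_c^2)$ and the identity
\begin{equation}\label{eq:uu}
u(p'-s)u(s-p)=2\pi\ell q\,u(q)\rho(s),\qquad
\rho(s)=\frac{\coth\pi\ell(s-p)-\coth\pi\ell(s-p')}{2q},
\end{equation}
where ${\rm P}\!\int\rho\,ds=1$. Equation~(\ref{eq:ReI}) becomes $-\ell q\,u(q)\,\mathcal K$, with
\begin{equation}\label{eq:K}
\mathcal K=\frac{g_c}{m_i^2-m_b^2}+\frac{g_b}{m_a^2-m_c^2}+\frac{g_b-g_c}{m_b^2-m_c^2},
\qquad g_j={\rm P}\!\!\int ds\,\frac{\rho(s)}{k_j^2-s^2}.
\end{equation}
Inserting $\coth\pi x=\pi^{-1}\sum_{n\in\mathbb Z}x/(x^2+n^2)$ and integrating term by term gives
\begin{equation}\label{eq:g}
g_j=\frac{H_j(p)-H_j(p')}{2\ell q},\qquad
H_j(p)=\re\sum_{n\in\mathbb Z}\frac{p}{\kappa_j\left[p^2+(\kappa_j+|n|/\ell)^2\right]}.
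\end{equation}
Here $\kappa_j=\sqrt{m_j^2-\omega^2}$ is imaginary for open channels, and the sum is a combination of digamma functions.

The two signs of $p$ contribute equally. Setting $p=k_i$ and combining Eqs.~(\ref{eq:master}) and (\ref{eq:odd}), we obtain
\begin{equation}\label{eq:main}
\boxed{\;S=\frac{v_w\ell}{4\pi^2}\sum_{i,a,c,b}J_{iacb}\int_{\max(m_i,m_a)}^\infty\frac{\omega\,d\omega\,n(\omega)}{k_ik_a}\sum_{p'=\pm k_a}F(\ell q)^2\,\mathcal K\;}
\end{equation}
with $F(x)=\pi x/\sinh\pi x$. This is the complete collisionless source at order $v_wh_c^4$. It includes reflection and closed channels, and it involves no expansion in gradients or in the flavor angles.

Equation~(\ref{eq:main}) needs no thermal width as a regulator, so the ambiguity found in Ref.~\cite{Kainulainen} does not arise. Each mode is weighted by $F^2$, which falls as $e^{-2\pi\ell|q|}$ for thick walls. The effect is thus nonperturbative in gradients and is not the local term shown to cancel in Ref.~\cite{Postma}.

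\subsection{The Resonant Limit}\label{sec:res}

Return to two generations. Let $m^2$ be the mean of $m^2_{L_1}$ and $m^2_{R_1}$, and define
\[
\Delta=m_{L_1}^2-m_{R_1}^2,\qquad \Lambda_L=m^2_{L_2}-m^2,\qquad \Lambda_R=m^2_{R_2}-m^2 .
\]
For thermal momenta $k\gg1/\ell$, suppose that $|\Delta|\lesssim2k/\ell$, while all other splittings are large compared with $2k/\ell$.

The factor $F^2$ then suppresses everything except $L_1\leftrightarrow R_1$ transmission. Transitions between states of equal chirality are suppressed in the same way, since by Eq.~(\ref{eq:uu}) their second-order amplitudes are also proportional to $u(q)$. The weight $\rho$ is concentrated near $s=k$, so $g_j\to-1/\Lambda_j$ and $\mathcal K\to3/\Lambda_L\Lambda_R$. Hence
\begin{equation}\label{eq:res}
S=\frac{3v_w\ell}{4\pi^2}\,\frac{\mathcal J}{\Lambda_L\Lambda_R}\;\mathcal I,\qquad
\mathcal I=\int_0^\infty\frac{dk}{k}\,n\!\left(\sqrt{k^2+m^2}\right)F\!\left(\frac{\ell\Delta}{2k}\right)^2 .
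\end{equation}

A second derivation checks this result and shows the effect of damping. Eliminating $L_2$ and $R_2$ leaves the $L_1$--$R_1$ mass term
\begin{equation}
X_{\rm eff}(z)=X_{11}\,w+\frac{X_{12}X_{22}^*X_{21}}{\Lambda_L\Lambda_R}\,w^3 .
\end{equation}
Its phase varies although the Higgs field is real, as happens for a fermion with a dimension-six Yukawa coupling \cite{dVPV}. From $\ell w'=w-w^2$ we have $\widehat{w^3}=(1-i\ell q)(1-i\ell q/2)\,\hat w$. The part of $|\hat X_{\rm eff}|^2$ that is odd in $q$ is therefore $3\ell q\,u^2\mathcal J/\Lambda_L\Lambda_R$.

Now use the flavored Boltzmann equation \cite{CLRT}, with collisions modeled by a left--right decoherence rate $\gamma$. For right- and left-movers, the off-diagonal element of the local equilibrium distribution is $\pm v_wn'X_{\rm eff}/2k$. To first order in $X_{\rm eff}$, the departure $\delta f$ from it obeys
\begin{equation}
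(\pm\partial_z+iq_0+\eta)\,\delta f=-\frac{v_wn'}{2k}\,\partial_zX_{\rm eff},\qquad
q_0=\frac{\Delta}{2k},\quad \eta=\frac{\gamma E}{k}.
\end{equation}
Each mode produces $R_1$ number at the rate $\int dz\,\im(X_{\rm eff}^*\delta f)/k$. Solving in Fourier space, adding the two directions and subtracting antiparticles gives
\begin{equation}\label{eq:damp}
S=3v_w\ell\,\frac{\mathcal J}{\Lambda_L\Lambda_R}\int d\Phi\,\frac{-n'}{k^2}\int\frac{dq}{\pi}\,\frac{\eta\,F(\ell q)^2}{\eta^2+(q-q_0)^2}.
\end{equation}
As $\gamma\to0$ this reproduces Eq.~(\ref{eq:res}), including its sign. Damping replaces $F^2$ by a positive average and cannot cancel the source.

\section{Smuon Sources}\label{sec:smuon}

\subsection{Parameter Space}

We keep the values $T=100$ GeV, $L_w=5/T$, $v_w=0.05$, $D_L=100/T$ and $D_R=380/T$ of Ref.~\cite{KPRW}, and set $h_c=120$ GeV. For the sleptons we choose
\begin{equation}\label{eq:bench}
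\begin{gathered}
(m^2_{L_1},\,m^2_{R_1},\,m^2_{L_2},\,m^2_{R_2})=(36.5,\ 35.5,\ 43,\ 29)\,T^2,\\
X_\tau=3\,T^2,\qquad s_L^2=0.2,\qquad s_R=0.1,\qquad|\sin\delta|=1 .
\end{gathered}
\end{equation}
The smuon-like states lie near 600 GeV and the stau-like states near 540 and 655 GeV. For $A=0$, this $X_\tau$ corresponds to $|\mu|\tan\beta=24.5$ TeV, and we take $\tan\beta=5$. The bino mass is $M_1=350$ GeV. All other superpartners and the heavy Higgs bosons lie at several TeV or above, so the stop masses remain free to give $m_h=125$ GeV.

Equations~(\ref{eq:X}) and (\ref{eq:J}), with $X_\mu=0.178\,T^2$, give
\begin{equation}
(|X_{11}|,|X_{12}|,|X_{21}|,|X_{22}|)=(0.208,\ 1.34,\ 0.280,\ 2.67)\,T^2,\qquad|\mathcal J|=0.191\,T^8 .
\end{equation}
All left--right mixing angles $|X_{ia}/(m_i^2-m_a^2)|$ are at most $0.21$.

The equilibration rates follow from the width $\frac12\alpha_YY^2m(1-M_1^2/m^2)^2$ for $\tilde l\to l\tilde B$, where $Y$ is the slepton hypercharge. Time dilation and Pauli blocking multiply it by about $0.7$, and we use $\Gamma_R=4\Gamma_L=9.2\times10^{-3}\,T$.

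In the symmetric phase, $R_1$ changes chirality by absorbing a Higgs boson. For a slepton at rest the rate is $|X_{i1}|^2p_Hn(E_H)/(8\pi m^2h_c^2)$ per doublet component. We replace $p_Hn(E_H)$ by its upper limit $T$, even for the $L_1$ channel, which is closed on shell. In the broken phase, decoherence adds a flip rate of at most $2\gamma|X_{11}|^2/\Delta^2$. We take $\gamma=0.03\,T$, five times the sum of the slepton widths used in Ref.~\cite{KPRW}. Thus
\begin{equation}
\begin{aligned}
r_s&=\tilde\chi_R\,\frac{T\left(|X_{11}|^2+|X_{21}|^2\right)}{4\pi m^2h_c^2}=1.15\times10^{-6}\,T^3,\\
r_b&=r_s+2\gamma\tilde\chi_R\frac{|X_{11}|^2}{\Delta^2}=1.72\times10^{-5}\,T^3,
\end{aligned}
\end{equation}
where $\tilde k=0.0371$.

\subsection{Collider and Flavor Constraints}

The dilepton search of Ref.~\cite{ATLASl} reaches 700 GeV for degenerate selectrons and smuons and a massless neutralino. In our spectrum the selectrons are heavy and a fifth of $L_1$ decays give a $\tau$. The dilepton rate is then somewhat below that of the 700 GeV reference model, and the leptons are softer. We therefore expect the point to be allowed, although we have not recast the search.

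The most direct probe is $\tau\to\mu\gamma$. With heavy winos and higgsinos, the bino loop with a left--right insertion dominates. For a dipole operator $\frac e2\,c\,\bar\mu\sigma^{\alpha\beta}P_{L,R}\tau F_{\alpha\beta}$, the one-loop result \cite{Hisano} is that $|c|$ equals $\alpha_YM_1/8\pi$ times the modulus of the corresponding left--right element of $\varphi(M^2)$, where
\begin{equation}
\varphi(y)=2\int_0^1dt\,\frac{t(1-t)}{ty+(1-t)M_1^2}.
\end{equation}
Each chirality contributes $\alpha m_\tau^3|c|^2/4$ to the width. Expanding about $M^2=m^2$ gives
\begin{equation}
\Gamma(\tau\to\mu\gamma)\simeq\frac{\alpha m_\tau^3}{4}
\left[\frac{\alpha_YM_1}{8\pi}\,m_\tau\mu\tan\beta\,\frac{\varphi''(m^2)}2\right]^2\left(|\epsilon_L|^2+|\epsilon_R|^2\right).
\end{equation}
Here $\alpha_Y=0.0102$, $|\epsilon_L|=2.6\times10^4$ GeV$^2$, $|\epsilon_R|=6.5\times10^3$ GeV$^2$ and $\varphi''/2=5.3\times10^{-18}$ GeV$^{-6}$. The branching ratio is $3.5\times10^{-9}$, an order of magnitude below the limit $4.2\times10^{-8}$ \cite{Belle}.

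\subsection{EDM Constraints}

The bounds of Ref.~\cite{KPRW} come from Barr--Zee graphs, in which a sfermion loop is joined to a light fermion by a neutral Higgs boson and a gauge boson. Any EDM in our model must be odd under $\epsilon_{L,R}\to\epsilon_{L,R}^*$. We now show that these graphs are even, for any $m_A$.

For a CP-even Higgs boson, charge conjugation of the sleptons exchanges $M^2$ with $M^{2*}$ and reverses the photon and $Z$ fields. The $\gamma\gamma$ and $\gamma Z$ loops contain two gauge fields and are therefore even.

For a CP-odd Higgs boson, the linear coupling multiplies the whole block $X$ by one phase, because $A$ is universal and $A$ and $\mu$ are real. Between mass eigenstates this coupling is proportional to $i(m_j^2-m_k^2)\Pi_{jk}$, where $\Pi$ projects onto left-handed sleptons. The gauge couplings are combinations of $\delta_{jk}$ and $\Pi_{jk}$. The loop thus depends only on the masses and on $|\Pi_{jk}|^2$, which are even.

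The remaining graphs obey a selection rule. Consider a CP-odd short-distance coefficient with no external muon or tau, at any fixed loop order. It is a polynomial in the Yukawa couplings $y_\mu$ and $y_\tau$, and it is invariant under rephasings of the four muon and tau superfields. It must therefore contain the factor $y_\mu y_\tau\im(\epsilon_L\epsilon_R)$. It must also vanish for $y_\mu=\pm y_\tau$. In that case the Yukawa matrix can be taken proportional to the identity, and a common $U(2)$ rotation makes both Hermitian matrices $m_{L}^2$ and $m_R^2$ real. Every such coefficient is consequently proportional to
\begin{equation}\label{eq:rule}
y_\mu y_\tau(y_\tau^2-y_\mu^2)\,\im(\epsilon_L\epsilon_R).
\end{equation}

This factor requires a closed loop of muon and tau superfields. For a generous dimensional estimate, we multiply the one-loop supersymmetric EDM for a maximal phase by one further loop factor, and enhance each Yukawa coupling by $\mu/m$:
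\begin{equation}\label{eq:de}
|d_e|\lesssim\frac{e\,\alpha_2m_e\tan\beta}{4\pi m^2}\times
\frac{y_\mu y_\tau^3\,\mu^4\,|\epsilon_L\epsilon_R|}{16\pi^2m^8}\simeq6\times10^{-33}\,e\ {\rm cm}.
\end{equation}
This takes no credit for the heavy selectrons and winos. The short-distance contributions to the neutron and Mercury EDMs carry the same factor (\ref{eq:rule}).

The muon EDM is not subject to this rule. The bino loop gives
\[
|d_\mu|\simeq\frac{e\,\alpha_YM_1}{8\pi}\left|m_\tau\mu\tan\beta\,\im(\epsilon_L\epsilon_R)\,\frac{\varphi'''(m^2)}6\right|\simeq2\times10^{-25}\,e\ {\rm cm}.
\]
Its long-distance effects in atoms and molecules are observable only for values of order $10^{-20}\,e$~cm \cite{EGP}.

\subsection{Results}

At $k/T=1.25\times2^{n/2}$ with $n=-1,\dots,6$, the function $nF^2$ in Eq.~(\ref{eq:res}) takes the values
\[
(0.25,\ 1.62,\ 4.57,\ 7.02,\ 6.37,\ 3.32,\ 0.85,\ 0.08)\times10^{-4}.
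\]
The trapezoidal rule in $\ln k$ gives $\mathcal I=8.35\times10^{-4}$, so that
\begin{equation}
|S|=6.2\times10^{-7}\,v_wT^3,\qquad |Y_B|=1.54\times10^{-14}\;\mathcal NT^3 .
\end{equation}
The sign of $Y_B$ is set by that of $\delta$. Table~\ref{tab} lists the roots that enter Eq.~(\ref{eq:j}) and the resulting asymmetry.

\begin{table}[t]
\small
\begin{tabular}{ccllcc}
\hline\hline
 &$v_w$&\ positive $\lambda_k$&\ negative $\lambda_k$&$\mathcal NT^3/10^4$&$|Y_B|/10^{-10}$\\
\hline
(a)&0.05&\ 1.887, 5.603, 50.03, 51.76&\ $-4.89,\ -47.4,\ -64.8$&1.80&2.8\\
(b)&0.10&\ 3.098, 10.31, 50.88, 54.27&\ $-3.98,\ -46.0,\ -63.2$&0.90&1.4\\
(c)&0.05&\ 1.904, 5.636&\ $-7.17$&2.16&3.3\\
(d)&0.05&\ 1.973, 3.518&\ $-5.39$&2.19&3.4\\
\hline\hline
\end{tabular}
\caption{\label{tab}Baryon asymmetry for the parameters of Eq.~(\ref{eq:bench}), with roots in units of $10^{-4}\,T$. Rows (a) and (b) solve Eq.~(\ref{eq:diff}). Row (c) takes $\Gamma_{L,R}\to\infty$, as assumed in Ref.~\cite{KPRW}. Row (d) also places the $L_2$ and $R_2$ multiplets in equilibrium with $L_1$.}
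\end{table}

Equation~(\ref{eq:diff}) omits the transfer of $L_1$ charge to the stau-like multiplets. Row (d) tests the opposite limit of instantaneous transfer. There $\chi_L\to5\chi_R$ and $D_L\to(4D_L+D_R)/5$, and $\mathcal N$ includes a factor of two for the two lepton doublets. It agrees closely with row (c), although the two limits need not bracket the result at intermediate rates.

The other approximations have the following sizes.
\begin{itemize}
\item[(1)] The leading correction to the resonant limit is $\Delta/3|\Lambda_{L,R}|\simeq5\%$.
\item[(2)] The largest parameter governing higher orders in the vev is the shift of $m^2_{L_1}$ by $R_2$, which is $24\%$ of $\Delta$.
\item[(3)] The Lorentzian in Eq.~(\ref{eq:damp}) has half-width $\ell\eta\simeq0.2$ at the dominant momenta, compared with $0.47$ for $F^2$. Damping is thus an effect of a few tens of percent.
\item[(4)] The diffusion approximation, the Higgs chemical potential and hypercharge screening can each change the transport efficiency by a factor of order one.
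\end{itemize}
We estimate the overall uncertainty at a factor of two to three; this is not a rigorous error bound.

In summary, \emph{quasi-degenerate smuons that mix with the staus give $|Y_B|\simeq3\,Y_{\rm Obs}$ at leading order, with $\Delta\beta=0$, $\tan\beta=5$, and an estimated electron EDM more than two orders of magnitude below the present limit.}

\section{Discussion and Conclusions}\label{sec:disc}

Flavor-diagonal sfermion sources rely on the second Higgs doublet, which also transmits their phase to the EDMs of light fermions. Mixing between generations supplies a varying phase without that doublet. Our findings are:
\begin{itemize}
\item[(1)] A wall with a single real Higgs profile produces chiral sfermion charge once two generations mix. The leading collisionless source is given in closed form by Eqs.~(\ref{eq:K})--(\ref{eq:main}). Its resonant limit agrees with an independent calculation from the flavored Boltzmann equation.
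\item[(2)] The phase that drives this source does not contribute to the neutral Barr--Zee graphs. All short-distance contributions to light-fermion EDMs carry the small factor (\ref{eq:rule}).
\item[(3)] Smuons near 600 GeV can account for the observed asymmetry, within the stated transport uncertainties. Contrary to the expectation of Ref.~\cite{KPRW}, null EDM searches do not eliminate resonant scalar sources in the MSSM.
\end{itemize}

The asymmetry falls for faster walls, so a complete model must supply a strong transition with $v_w\lesssim0.1$--$0.2$. It must also let the bino decay, for example to a gravitino or axino, to avoid an excessive relic density. The mechanism itself can be tested through nearly degenerate left- and right-handed smuons with flavor-violating decays, and through $\tau\to\mu\gamma$, whose leading amplitudes cannot both vanish when $\mathcal J\neq0$.

\end{document}
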